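\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\nsp}{\mathbf{n}_{\rm sp}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\title{S-duality for surfaces with double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
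We study the generating series of Euler characteristics of Hilbert schemes of points on a surface with double points whose links are rational homology spheres. If each singular point is weighted homogeneous or has geometric genus at most one, we compute the series from the resolution graphs of the branch curves and prove that it is modular. The bound on the genus is sharp: the series of $z^2=x^4+xy^7+y^9$ is not modular, although that of the topologically equivalent singularity $z^2=x^4+y^9$ is. After integration over the local Picard group, the formula and the modularity hold for every double point with rational homology sphere link.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
We work over $\CC$, and put
\[
(q)_\infty=\prod_{m\ge1}(1-q^m),\qquad \eta=q^{1/24}(q)_\infty,\qquad \vartheta=\sum_{n\in\ZZ}q^{n^2/4}.
\]
For a smooth quasi-projective surface $S$, G\"ottsche \cite{Got} proved that
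\begin{equation}\label{got}
\sum_{m\ge0}\chi(\Hilb^m(S))\,q^{m-\chi(S)/24}=\eta^{-\chi(S)}.
\end{equation}
Guided by S-duality for Calabi--Yau 3-folds, Toda \cite{Tod1} proposed that modularity should persist for singular surfaces. He proved this for $A_n$-type singularities, whose local series had also been found by Dijkgraaf and Su\l kowski \cite{DS}. Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS1,GNS2} treated type $D$ and conjectured a formula for type $E$, which Nakajima \cite{Nak} proved. An extension to Quot schemes is given in \cite{BGS}.

These results cover the rational double points, and each proof uses their toric or quotient structure. It is asked in \cite{GNS1} whether there are formulas for other hypersurface singularities, and whether the local series can be read off from the embedded link, as it can for plane curves \cite{OS,Mau}. We take up both questions for double points which need not be rational.

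\subsection{Main result}
A \emph{double point} is a singularity with complete local ring
\[
R=\CC[[x,y,z]]/(z^2-g(x,y)),
\]
where $g$ is reduced and of order at least two. We write $\mu$ for its Milnor number and $p_g$ for its geometric genus. We call it \emph{rationally smooth} if its link is a rational homology sphere. Equivalently, the exceptional divisor of a good resolution is a tree of rational curves. In Subsection~\ref{sub:state} we attach to such a singularity an explicit series $\Sigma(q)$. It depends only on the graph of an embedded resolution of $g=0$, and $b$ denotes the number of blow-ups in that resolution.

By a modular form we mean one for a congruence subgroup, of possibly half-integral weight, holomorphic on the upper half plane and meromorphic at the cusps.

\begin{thm}\label{thm:main}
Let $S$ be a quasi-projective surface whose singularities are rationally smooth double points $p_1,\dots,p_l$. Suppose that each $p_i$ is weighted homogeneous or has $p_g\le1$. Put $e=\chi(S)+\sum_i\mu_i$. Then
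\[
\sum_{m\ge0}\chi(\Hilb^m(S))\,q^{m-e/24}=\eta^{-\chi(S)-l}\prod_{i=1}^l\frac{\Sigma_i(q)}{\vartheta^{b_i}},
\]
and this is a modular form of weight $-\chi(S)/2$.
\end{thm}

The case $p_g=0$ is that of ADE singularities, for which we obtain a uniform proof of modularity. The theorem also covers singularities of arbitrarily large genus, such as $z^2=x^4+y^{2n+1}$, and singularities with no $\CC^*$-action, such as $z^2=x^3+xy^5+y^7$.

One would like to drop the hypothesis on the $p_i$ in the second sentence of the theorem. This is impossible already in genus two.

\begin{thm}\label{thm:sharp}
The double point $z^2=x^4+xy^7+y^9$ is rationally smooth and has $p_g=2$. For no $c\in\mathbb Q$ is $q^c\sum_m\chi(\Hilb^m(\Spec R))q^m$ a meromorphic modular form of any weight.
\end{thm}

This singularity has the same embedded link as $z^2=x^4+y^9$, because the two branch curves are equisingular. Theorem~\ref{thm:main} applies to the latter. Hence the local series of a double point is not determined by its embedded link.

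There is, however, a form of S-duality which needs no such hypothesis. Let $Y\to\Spec R$ be a good resolution of a rationally smooth double point. The numerically trivial line bundles on $Y$ form the vector space $H=\Pic^0(Y)\cong H^1(\oO_Y)$ of dimension $p_g$. For $\lL\in H$, let $L$ be the reflexive hull of the $R$-module $H^0(\lL)$, and put
\begin{gather*}
Z(L)=\sum_{m\ge0}\chi(\Quot^m(L))q^m,\qquad \ell(\lL)=\dim L/H^0(\lL)+h^1(\lL),\\
\varphi(\lL)=q^{p_g-\ell(\lL)}Z(L),\qquad \overline Z=\int_H\varphi\,d\chi .
\end{gather*}
Thus $\varphi(\oO_Y)=Z(R)$ counts ideals, while $\overline Z$ counts the torsion free modules of rank one with numerically trivial hull.

\begin{thm}\label{thm:local}
Let $R$ be any rationally smooth double point.
\begin{enumerate}
\item[(i)] We have $q^{-(\mu+1)/24}\,\overline Z=\Sigma(q)/(\eta^2\vartheta^b)$.
\item[(ii)] This series is a modular form of weight $-1/2$.
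\item[(iii)] If $R$ is weighted homogeneous or $p_g\le1$, then $Z(R)=\overline Z$.
\end{enumerate}
\end{thm}

We do not treat singularities of higher multiplicity, or links with positive first Betti number. Nor do we determine exactly which double points with $p_g\ge2$ have modular $Z(R)$.

\subsection{Outline of the proof}
We regard $L$ as a Higgs bundle of rank two on the $(x,y)$-plane, and blow up the plane until the branch curve has normal crossings. This follows Maulik's strategy for curves \cite{Mau}. The blow-up formula that we need is a local version of Toda's \cite[Theorem~1.2]{Tod2}. We prove it directly, by comparing Grassmannian fibrations in the manner of Nakajima and Yoshioka \cite{NY}.

On the resolution, the Higgs bundles are parametrized by Cartier divisors on a thickened exceptional curve, and fixing $L$ means fixing a fibre of an Abel map (compare \cite{NN}). Integration over $H$ removes this constraint and leaves a product of toric local factors. This proves Theorem~\ref{thm:local}~(i) in Section~\ref{sec:formula}. Some of the factors are only mock modular. In Section~\ref{sec:proof} we show that their non-holomorphic corrections cancel, and then compare $Z(R)$ with $\overline Z$ by pushing $\varphi$ forward along linear forms on $H$. Section~\ref{sec:example} proves Theorem~\ref{thm:sharp}. The lattice path counts are in the appendix.

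Throughout, integrals are taken against the Euler characteristic. For a constructible family $f(p)$ of series with constant term $1$, we put
\[
\prod_{p\in X}f(p)^{d\chi}=\sum_{n\ge0}\int_{\{p_1,\dots,p_n\}\subset X}\prod_i(f(p_i)-1).
\]
This is multiplicative in $f$ and under decompositions of $X$, and equals $f^{\chi(X)}$ for constant $f$. Leading powers of $q$ are treated by the same rule.

\section{Euler characteristics of Quot schemes on double points}\label{sec:formula}
\subsection{The blow-up formula}
Let $O=\CC[[x,y]]$, with maximal ideal $\mm$. Let $B\to\Spec O$ be a composition of $b$ point blow-ups, with exceptional divisor $E=\bigcup E_i$ and relative canonical divisor $K$. Put $\aA=\oO_B\oplus\oO_B(-K)z$.

A reflexive $R$-module $L$ of rank one is free of rank two over $O$. A \emph{lattice in $L$} is a torsion free coherent $\aA$-module $F$ identified with $L$ outside $E$. Then $\det F=\det L\otimes\oO_B(c_1)$ for an exceptional divisor $c_1$. We put
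\[
\ell(F)=\dim L/H^0(F)+h^1(F),\qquad \Delta(F)=\ell(F)+\tfrac14c_1^2-\tfrac12c_1K.
\]
For $F'\subset F$ we have $\ell(F')-\ell(F)=\chi(F/F')$. By Riemann--Roch, a difference of two values of $\Delta$ is therefore the difference of the classes $c_2-c_1^2/4$, localized on $E$ as in \cite[Section~18.1]{Ful}. In particular $\Delta$ is unchanged by twisting with exceptional divisors. We count lattices up to such twists.

\begin{prop}\label{prop:blow}
We have $\int_F q^{\Delta(F)}=\vartheta^b(q)_\infty^{-2b}Z(L)$. More precisely, let $F$ be a locally free lattice on $B$, and let $B'$ be the blow-up of a point $p\in E$. The lattices on $B'$ which agree with $F$ outside the new curve contribute $q^{\Delta(F)}\vartheta\,(q)_\infty^{-2}Z(\widehat F_p)$, where $Z(\widehat F_p)$ counts $\widehat\aA_p$-submodules by colength.
\end{prop}

\begin{proof}
The first statement follows from the second by induction, and the second is local. So let $b=1$, and let $L$ be any free $O$-module of rank two with an endomorphism $z$. Write $|U|=\dim L/U$. A \emph{pair} consists of $O$-submodules $U,V\subset L$ of finite colength with $\mm U\subset V$ and $V+zV\subset U$. Let
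\[
\mathcal Z(u)=\int_{(U,V)}q^{|U|}u^{\dim U/V},\qquad\text{so that}\quad\mathcal Z(0)=Z(L).
\]
Each member $W$ of a pair satisfies $\mm zW\subset W$. Take such a $W$, with $r$ minimal generators. Its minimal resolution gives $\dim (W:\mm)/W=r-2$. Put
\[
a=\dim W/(W\cap z^{-1}W)=\dim(W+zW)/W.
\]
The pairs with $U=W$ are the subspaces between $\mm W$ and $W\cap z^{-1}W$, and contribute $q^{|W|}u^a(1+u)^{r-a}$. The pairs with $V=W$ are the subspaces between $W+zW$ and $(W:\mm)$, and contribute $q^{|W|}(u/q)^a(1+u/q)^{r-2-a}$. Hence $\mathcal Z(u)=(1+u)^2\mathcal Z(qu)$, and $\mathcal Z(u)=Z(L)\prod_{j\ge0}(1+q^ju)^2$. The coefficient of $u^m$ is
\begin{equation}\label{um}
q^{m(m-2)/4}Z(L)\sum_{m_1+m_2=m}\frac{q^{(m_1-m_2)^2/4}}{(q)_{m_1}(q)_{m_2}},\qquad (q)_n=\prod_{j=1}^n(1-q^j).
\end{equation}

Fix $c$, and let $m\gg0$. We claim that $F\mapsto(H^0(F),H^0(F(-E)))$ is a bijection from the lattices with $\Delta=c$ and $c_1=-(m-2)E$ to the pairs with $\dim U/V=m$ and $|U|=c+m(m-2)/4$. Letting $m\to\infty$ in (\ref{um}) through each parity then proves the proposition.

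A torsion free sheaf with $c_1=-nE$ has $\ell=\Delta+n(n+2)/4$. Twisting to $n\in\{0,-1\}$ gives $0\le h^1(F)\le\Delta$. A hyperplane section of $B\subset\mathbb P^1_O$ is affine, so Mumford's regularity argument shows that $h^1(F(-jE))$ decreases strictly with $j$ until it vanishes. Thus the lattices in the claim have $H^1(F(E))=0$. They are globally generated with $H^1(F)=H^1(F(-E))=0$, so the map is well defined and injective.

Conversely, take a pair as in the claim, and let $F=U\cdot\oO_B$ have $c_1=-nE$. The module $U$ has $r\ge m$ minimal generators. Its minimal resolution gives an injection $\oO_B(E)^{r-2}\to\oO_B^r$, whose cokernel $G$ has $H^0(G)=U$ and $H^0(G(-E))=\mm U$. The sheaf $F$ is $G$ modulo its torsion. That torsion has no zero dimensional subsheaf, and has multiplicity $n-r+2$ along $E$. Hence $n\ge r-2\ge m-2$. On the other hand $|U|\ge\ell(F)\ge n(n+2)/4$, which forces $n=m-2$ for large $m$. Therefore $r=m$, $G=F$ and $V=\mm U$. Finally, $zV\subset U$ says that $F$ is an $\aA$-module.
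\end{proof}

\subsection{The series $\Sigma(q)$}\label{sub:state}
From now on $R$ is rationally smooth. Let $\Gamma\subset B$ be the strict transform of $g=0$. Let $m_i$ be the order of $g$ along the $i$-th component of $E+\Gamma$, and call the component \emph{odd} or \emph{even} accordingly. We choose $B$ so that $E+\Gamma$ has simple normal crossings and no two odd components meet. The normalized double cover $\nu\colon Y\to B$, with involution $\iota$, is then a good resolution of $\Spec R$.

An even curve is \emph{split} if its preimage is disconnected, and \emph{inert} otherwise. A split curve meets no odd curve. Since $\nu^{-1}(E)$ is a tree of rational curves, an inert curve meets exactly two odd components. For the same reason, each connected component of the union of the even curves contains exactly one inert curve: two would produce a cycle on $Y$. We take that curve as the root, so that every split curve has a \emph{parent}.

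Put $P_i=m_i/2+\operatorname{ord}_iK+1$, which equals $3/2$ on the branches of $\Gamma$. Let $e_i=-E_i^2$, and let $E_i^\circ$ be $E_i$ minus the nodes of $E+\Gamma$. Adjunction gives
\begin{equation}\label{adj}
e_iP_i=\chi(E_i^\circ)+\sum_{j\text{ adjacent to }i}P_j.
\end{equation}
A \emph{state} assigns to each component of $E+\Gamma$ a number $k_i\in P_i+\ZZ$ with $0\le k_i<P_i$, in such a way that a split curve has $k_i>0$ only if its parent does. To each even curve with $k_i>0$ we attach a variable $s_i$. For the other even curves we put $s_i=1$.

For integers $0<k<P$, let $\varepsilon^P_k(j)$ be $\pm1$ if $j\equiv\pm k\pmod{2P}$, and $0$ otherwise. Define
\begin{align*}
\Theta^{P,P'}_{k,k'}&=\sum_{j\in\ZZ}\varepsilon^P_k(j)\,q^{(P'j-Pk')^2/4PP'},\\
A^{P,P'}_k(s)&=\sum_{j>0,\ d\in\ZZ}\varepsilon^P_k(j)\,q^{P'j^2/4P+j|d|/2}s^d
=\frac12\sum_{j\in\ZZ}\varepsilon^P_k(j)\,q^{P'j^2/4P}\,\frac{1+sq^{j/2}}{1-sq^{j/2}}.
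\end{align*}
For $p\in E$, let $(P,k,s)$ and $(P',k',s')$ be the data of the components through $p$. If there is only one component, put $(P',k')=(1,0)$. After ordering the two suitably, define
\[
W_p=\begin{cases}
1,& P,P'\in\ZZ,\ k=k'=0,\\
A^{P,P'}_k(s),& P,P'\in\ZZ,\ k>0=k',\\
\Theta^{P,P'}_{k,k'},& P,P'\in\ZZ,\ k,k'>0,\\
\Theta^{2P,2P'}_{P-k,P'},& P\notin\ZZ,\ k'=0,\\
\Theta^{2P,2P'}_{P-k,P'-k'}+s'\,\Theta^{2P,2P'}_{P-k,P'+k'},& P\notin\ZZ,\ k'>0.
\end{cases}
\]
Let $\bn=\sum n_iE_i$ range over the divisors with $n_i\in\ZZ$ on split curves, $n_i\in\{0,1\}$ on odd curves and $n_i=0$ on inert curves. Let $\nsp$ be the part of $\bn$ on the split curves. We define
\begin{equation}\label{Sigma}
\Sigma(q)=\sum_{\text{states}}\CT\Big(\sum_{\bn}q^{-\nsp^2/4}\prod_{i\text{ even}}s_i^{\bn\cdot E_i}\ \prod_{p\in E}W_p^{d\chi}\Big).
\end{equation}
Here $\CT$ takes the constant term in the variables of the split curves, and averages over $s_i=\pm1$ for the inert curves. The last product has one factor for each node, and one factor with exponent $\chi(E_i^\circ)$ for each $E_i$.

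\subsection{Locally free lattices}
Let $\lL\in H$, with hull $L$. A locally free lattice in $L$ is given by its stalks at the generic points of the $E_i$. Let $O_i$ be the local ring at such a point, $t$ a uniformizer, and $\wt O_i$ the stalk of $\nu_*\oO_Y$. The ring $\wt O_i$ is a principal ideal domain, and $\wt O_i/O_i$ is free of rank one. So the stalk of $F$ has the form $u_i(O_i+t^{d_i}\wt O_i)$, with $d_i\ge0$ and $u_i$ a rational section of $\lL$. Put $k_i=d_i$ for even curves and $k_i=d_i+\frac12$ for odd curves. The stalk is stable under $\aA$ exactly when $k_i<P_i$.

Let $D=\sum d_iE_i$ and $\wt D=\nu^*D$. Let $N$ be the exceptional divisor on $Y$ which records the orders of the $u_i$. Choose lifts $E_i^+$ of the split curves so that lifts of adjacent curves meet. After a unique twist, $N$ is supported on these lifts and on the ramification curves, and $\bn=\nu_*N$ is as in (\ref{Sigma}). We call $(D,\bn)$ the \emph{type} of $F$.

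The lattices of a given type correspond to the rational trivializations $u$ of $\lL(-N)|_{\wt D}$, modulo invertible rational functions on $D$. The divisor of $u$ is an element
\[
\sigma=(\sigma_p)\in\Div(\wt D)/\nu^*\Div(D)=\bigoplus_{p\in E}\dD_p,
\]
where $\Div$ denotes Cartier divisors. The $\sigma$ which occur are those with class $[\lL(-N)]$ in $J_D=\Pic(\wt D)/\nu^*\Pic(D)$.

Line bundles on $D$ are determined by their degrees. Hence the identity component of $J_D$ is $H^1(\oO_{\wt D})$, a quotient of $H$. The components of $J_D$ are labelled by a degree in $\ZZ$ for each split curve in $D$, namely the difference of the degrees on the two lifts, and a degree in $\ZZ/2$ for each inert curve in $D$. The degrees of $N$ are the numbers $\bn\cdot E_i$.

For the same reason, the lattices with given $\sigma$ form a torsor under $H^0(\oO_{\wt D}^*)/H^0(\oO_D^*)$. This group has a factor $\CC^*$ if some connected component of $D$ consists of split curves, and is a vector group otherwise. So its Euler characteristic is $1$ if $(k_i)$ is a state, and $0$ if not.

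Write $F\cdot\oO_Y=\mathfrak a\,\lL(-N)$, where $\mathfrak a$ is an ideal of finite colength. Let $2\delta_p$ be the sum of the Hilbert--Samuel multiplicities of $\mathfrak a$ at the points over $p$. For fixed $D$, the number $\delta_p$ and the module $\widehat F_p$ depend only on $\sigma_p$. A general element of $\widehat F_p$ represents $\sigma_p$. Hence $\delta_p=0$ only for $\sigma_p=0$, and a bound on $\delta_p$ confines $\sigma_p$ to a bounded family.

\begin{lem}\label{lem:Delta}
Put $D_0=\sum\lfloor m_i/2\rfloor E_i$. Then
\[
\Delta(F)+p_g-\ell(\lL)=-\tfrac14(D-D_0)^2-\tfrac14\nsp^2+\sum_p\delta_p.
\]
\end{lem}

\begin{proof}
We have $\nu_*\oO_Y\cong\oO_B\oplus\oO_B(D_0)$, and $\nu_*\lL$ has the same $c_1$. So the formula holds for $F=\nu_*\lL$. In general $c_1(F)=D_0-D-\bn$. Blow up $Y$ until $\mathfrak a$ becomes an invertible ideal $\oO(-N')$, so that $N'^2=-2\sum\delta_p$. The pull-back of $F$ surjects onto $\lL(-N-N')$ with invertible kernel. Numerically, the quotient minus the kernel is
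\[
\beta=\nu^*(D-D_0)+(\iota N-N)-2N'.
\]
Outside the exceptional set this extension does not depend on $F$. Since $\nu$ has degree two, the Whitney formula for localized Chern classes shows that $\Delta(F)+\beta^2/8$ does not depend on $F$. The three summands of $\beta$ are orthogonal, with squares $2(D-D_0)^2$, $2\nsp^2$ and $-8\sum\delta_p$.
\end{proof}

Put $\mathbf k=\sum k_iE_i$ and $\mathbf m=\sum m_iE_i$. Then $D-D_0=\mathbf k-\mathbf m/2$, and $\mathbf m+\Gamma$ is numerically trivial. By (\ref{adj}),
\begin{align*}
\int_E\frac{(P'k-Pk')^2}{4PP'}\,d\chi&=-\tfrac14\mathbf k^2-\tfrac14\mathbf k\Gamma+\tfrac1{24}(\tfrac12\mathbf m+K+E)\Gamma\\
&=-\tfrac14(D-D_0)^2+\tfrac1{24}(K+E-\mathbf m)\Gamma .
\end{align*}
Here $(\mathbf m-K)\Gamma$ is twice the delta invariant of $g$, and $E\Gamma$ is its number of branches. So the last term is $(1-\mu)/24$ by Milnor's formula. Define
\[
w_p(\sigma_p)=(q)_\infty^2\,q^{(P'k-Pk')^2/4PP'+\delta_p}\,Z(\widehat F_p).
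\]
We sort the lattices in Proposition~\ref{prop:blow} by their double duals, and use Lemma~\ref{lem:Delta} and $\chi(E)=b+1$. This gives
\begin{equation}\label{key}
q^{-(\mu+1)/24}\eta^2\vartheta^b\,\varphi(\lL)=\sum_{\text{states},\ \bn}q^{-\nsp^2/4}\int_{[\sigma]=[\lL(-N)]}\ \prod_{p\in E}w_p(\sigma_p)^{d\chi}.
\end{equation}
Each power of $q$ on the right involves finitely many types and a bounded family of $\sigma$, independently of $\lL$. In particular the coefficients of $\varphi$ are constructible functions on $H$.

\subsection{Proof of Theorem~\ref{thm:local} (i)}
The space $H$ maps onto the identity component of $J_D$ with affine fibres. So integrating (\ref{key}) over $H$ leaves only the conditions on the degrees of $\sigma$. These are the conditions imposed by $\CT$ in (\ref{Sigma}). It remains to prove the following lemma.

\begin{lem}\label{lem:local}
We have $\int_{\dD_p}w_p(\sigma_p)\prod_is_i^{\deg_i\sigma_p}=W_p$.
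\end{lem}

\begin{proof}
We now write $O=\CC[[x,y]]$ for $\widehat\oO_{B,p}$, where $x=0$ carries the data $(P,k)$ and $y=0$ carries $(P',k')$. Let $\wt O$ be the completed stalk of $\nu_*\oO_Y$. If $P,P'\in\ZZ$, then $\wt O=O\oplus O$, and we put $\zeta=(1,-1)$. If $P\notin\ZZ$, then $\wt O=\CC[[x^{1/2},y]]$, and we put $\zeta=1$. In both cases $\widehat\aA_p$ is generated by $z=x^{P-1}y^{P'-1}\zeta$.

An element of $\dD_p$ is represented by generic generators $(u,u')$ along the two axes. Taking logarithms, we see that $\dD_p$ is the product of a discrete group of monomials and a vector space spanned by non-constant monomials. If $P,P'\in\ZZ$ and $k,k'>0$, there is a further factor $\CC^*$, the ratio of the leading coefficients. The torus $(\CC^*)^2$ acts on $\dD_p$ and preserves $w_p$. It moves the factor $\CC^*$ on every component of non-zero degree. We localize with respect to this torus, both on $\dD_p$ and on the Quot schemes. The series $X$ and $X''$ below are computed in Lemma~\ref{lem:paths}.

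\emph{Suppose that $P\notin\ZZ$.} The fixed lattices are $O\oplus Ox^ky^{k'}$, with $\delta_p=0$, and, if $k'>0$, the lattice $Oy^{k'}\oplus Ox^k$, with odd degree and $\delta_p=kk'$. They are isomorphic to $O\oplus Ox^ky^{h}$ with $h=\pm k'$. The fixed submodules are $I_2\oplus I_1x^ky^h$, for monomial ideals with
\[
x^{P-k-1}y^{P'-h-1}I_2\subset I_1,\qquad x^{P+k-1}y^{P'+h-1}I_1\subset I_2.
\]
These are counted by $X''$ with parameters $(2P,2P',P-k,P'-h)$. Thus $w_p=\Theta^{2P,2P'}_{P-k,P'-h}$, as required.

\emph{Suppose that $P,P'\in\ZZ$.} If $k=k'=0$, then $\widehat F_p=\wt O$. Localizing also under its automorphism torus gives $Z=(q)_\infty^{-2}$. Now let $k>0$. For non-zero vectors $u,u'\in\CC^2$ and $l\ge0$, consider
\[
F(u,u')=(Ou+x^k\wt O)\cap(Ou'+y^l\wt O).
\]
A fixed submodule is an increasing family of subspaces $I_{ij}\subset\CC^2$, indexed by the monomials $x^iy^j$. Let $J'\subset J$ be the monomial ideals on which $\dim I_{ij}=2$ and $\dim I_{ij}\ge1$. The line $I_{ij}$ is constant on each connected component of the region $J\setminus J'$. It is $\CC u$ on the component containing the infinite vertical arm, and $\CC u'$ on the component containing the horizontal arm. Stability under $z$ says that the line is an eigenline of $\zeta$ on each component containing a $P\times P'$ rectangle. A bounded component thus offers either $\mathbb P^1$ or two points, and contributes a factor $2$ in both cases.

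If $k'=0$, the fixed points of $\dD_p$ are $(y^d,1)$ for $d\in\ZZ$. Put $l=|d|$. Then $\delta_p=kl/2$, and $\widehat F_p\cong F(u,u')$ with $u=(1,1)$ and $u'$ an eigenvector. We realize the factors $2$ by assigning each bounded component to one of two ideals. So we count pairs of monomial ideals of finite colength in $(y^l)$ and in $(x^k)$, with sum $J$ and intersection $J'$. The component of the vertical arm must contain no $P\times P'$ rectangle. This says that the second staircase meets the first before it meets the translate of the first by $(P,P')$. Hence
\[
w_p=q^{-Pl^2/4P'}(q)_\infty^2X(-l)=\sum_{j>0}\varepsilon^P_k(j)\,q^{P'j^2/4P+jl/2},
\]
which is the coefficient of $s^d$ in $A^{P,P'}_k(s)$.

If $k'>0$, the fixed lattices are $F(u,u')$ with $l=k'$, $u=(c,1)$, $u'=(1,1)$ and $c\in\CC^*$. For $c\ne1$ the two arms must lie in different components. In that case all colengths drop by $kk'$, while $\delta_p=kk'$. Since $\chi(\CC^*\setminus\{1\})=-1$, the integral over $c$ counts the configurations for $c=1$ in which the two arms are connected. These are counted by $X''(k')$, which gives $\Theta^{P,P'}_{k,k'}$.
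\end{proof}

\section{Proof of the main result}\label{sec:proof}
\subsection{Modularity of $\Sigma(q)$}\label{sub:mod}
Write $q=e^{2\pi i\tau}$, $\tau_2=\operatorname{Im}\tau$ and $s_i=e^{2\pi i\xi_i}$. A \emph{Jacobi form} will mean a meromorphic function of $\tau$ and the $s_i$ which obeys the Jacobi transformation laws for some congruence subgroup and some sublattice of finite index. Its index is a rational quadratic form in the $\xi_i$, of any signature. Constant terms are taken on the circles $|s_i|=1$.

The series $\Theta^{P,P'}_{k,k'}$ is a modular form of weight $1/2$. For $V^P_k=A^{P,1}_k$, Kronecker's identity \cite[Section~3]{Zag} reads
\begin{equation}\label{kron}
V^P_k(s)=\frac{C^P_k}{\theta(sq^{k/2})\,\theta(s^{-1}q^{k/2})},\qquad C^P_k=q^{k^2/4P}(q^P)_\infty^2\,\theta(q^k),
\end{equation}
where $\theta(u)=\prod_{n\ge0}(1-uq^{Pn})(1-u^{-1}q^{P(n+1)})$. Thus $V^P_k$ is a Jacobi form of weight $1$ and index $-\xi^2/P$, and it has no zeros. The other $A^{P,P'}_k$ are in general not Jacobi forms, and neither are the constant terms of meromorphic Jacobi forms. The next lemma shows that the two defects cancel.

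\begin{lem}\label{lem:cancel}
Let $0<k_0<P_0$ and $P$ be positive integers, and put $\alpha=P_0/P$. Let $\Psi_0$ be a Jacobi form of weight $w$ and index $Q_0$, in variables which include $t=e^{2\pi i\xi_0}$ but not $s=e^{2\pi i\xi}$. For $0<k<P$, let $\Psi_k$ be a Jacobi form of weight $w+1$ and index $Q_0+\alpha\xi^2-2\xi\xi_0$, whose only polar parts in $s$ are
\[
\frac{\varepsilon^P_k(j)\,q^{-\alpha j^2/4}\,t^{-j}\,\Psi_0}{1-sq^{j/2}},\qquad j\in\ZZ.
\]
Then $A^{P_0,P}_{k_0}(t)\Psi_0+\sum_k\Theta^{P_0,P}_{k_0,k}\CT_s\Psi_k$ is a Jacobi form of weight $w+1$ and index $Q_0-\xi_0^2/\alpha$.
\end{lem}

\begin{proof}
Put $\mathsf E(x)=2\int_0^xe^{-\pi u^2}du$ and $|t|=|q|^\beta$, and let
\[
R_j=\tfrac12\,q^{-\alpha j^2/4}t^{-j}\Big(\mathsf E\big(\sqrt{\alpha\tau_2}\,(j+2\beta/\alpha)\big)-\sgn j\Big).
\]

We first complete the constant terms, as in \cite[Chapter~3]{Zwe} and \cite{DMZ}. Let $\Psi$ be a Jacobi form with at most simple poles in $s$ and with index $\alpha(\xi-\lambda)^2+Q'$, where $\alpha>0$ and $\lambda,Q'$ do not involve $\xi$. Take the Petersson product of $\Psi$, in the variable $u=\xi-\lambda$, with $\sum_{n\in M\ZZ}q^{\alpha n^2}e^{4\pi i\alpha nu}$ for a sufficiently divisible $M$. It converges because the poles are simple. It transforms with index $Q'$, and with weight $1/2$ less than that of $\Psi$. Unfolding shows that it is a non-zero constant times the average of the constant terms of $\Psi$ on the circles $|s|=|q|^r$, against the Gaussian measure
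\[
\sqrt{4\alpha\tau_2}\,\exp\big(-4\pi\alpha\tau_2(r-\operatorname{Im}\lambda/\tau_2)^2\big)\,dr.
\]
On such a circle, $1/(1-sq^{j/2})$ has constant term $\frac12(1+\sgn(r+j/2))$. For $\Psi_k$ we have $\lambda=\xi_0/\alpha$, so the average is
\[
\CT_s\Psi_k+\Psi_0\sum_j\varepsilon^P_k(j)R_j.
\]
The series $\Theta^{P_0,P}_{k_0,j}$ is odd and $2P$-periodic in $j$. Hence these corrections add up to $\Psi_0\sum_j\Theta^{P_0,P}_{k_0,j}R_j$.

Next we use Zwegers' theorem \cite[Chapter~2]{Zwe}. Let $Q$ be a rational quadratic form of signature $(1,1)$, and let $c_1,c_2$ be rational vectors with $Q(c_1)=0$, $Q(c_2)<0$ and $\langle c_1,c_2\rangle<0$. Put $a=\operatorname{Im}\mathbf z/\tau_2$. The theorem says that the sum, over a rational coset of the lattice, of
\[
\Big(\sgn\langle c_1,n+a\rangle-\mathsf E\big(\langle c_2,n+a\rangle\sqrt{-\tau_2/Q(c_2)}\big)\Big)q^{Q(n)}e^{2\pi i\langle n,\mathbf z\rangle}
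\]
transforms as a Jacobi form of weight $1$ and index $Q(\mathbf z)$. Now
\[
A^{P_0,P}_{k_0}(t)=\frac12\sum_{n,d\in\ZZ}\varepsilon^{P_0}_{k_0}(n)\big(\sgn(n+2\beta)+\sgn d\big)\,q^{n^2/4\alpha+nd/2}\,t^d.
\]
Take $c_1=(0,1)$, $c_2=(-1,1/\alpha)$ and $\mathbf z=-2\xi_0c_2$. We find that replacing $\sgn d$ by $\mathsf E(\sqrt{\alpha\tau_2}(d-2\beta/\alpha))$ gives a function of weight $1$ and index $-\xi_0^2/\alpha$. With $j=-d$, the exponent of $q$ is $(n-\alpha j)^2/4\alpha-\alpha j^2/4$. So the replacement adds $-\sum_j\Theta^{P_0,P}_{k_0,j}R_j$. After multiplication by $\Psi_0$, this cancels the previous correction.
\end{proof}

Let $v$ be a split curve with parent $v_0$ and with $c$ children. Write $P=P_v$ and $P_0=P_{v_0}$. Let $T_v$ consist of $v$ and its descendants, and let $\Psi|_{T_v}$ denote the result of setting $s_u=1$ for all $u\in T_v$. When $v_0$ has $k_0>0$, the summation over the states of $T_v$ in (\ref{Sigma}) is performed by the operator
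\[
\iI_{v,k_0}\Psi=A^{P_0,P}_{k_0}(s_{v_0})\,\Psi|_{T_v}+\sum_{0<k<P}\Theta^{P_0,P}_{k_0,k}\CT_{s_v}\Psi_k,
\]
where
\[
\Psi_k=V^P_k(s_v)^{1-c}\Big(\prod_{u\text{ child of }v}\iI_{u,k}\Big)\Psi .
\]
Call a Jacobi form $\Psi$ \emph{$v$-admissible} if the following three conditions hold for each $u\in T_v$, where $u'$ runs over the neighbours of $u$.
\begin{itemize}
\item The function $\Psi$ is holomorphic in $s_u$.
\item The terms of its index which involve $\xi_u$ are $e_u\xi_u^2-2\xi_u\sum\xi_{u'}$.
\item We have $\Psi|_{s_u=q^{-j/2}}=q^{-e_uj^2/4}\prod s_{u'}^{-j}\cdot\Psi|_{s_u=1}$ for all $j\in\ZZ$.
\end{itemize}
Let $T\supset T_v$ be a set of split curves. Completing the square shows that the theta series
\[
\Phi_T=\sum_{\bn\in\ZZ^T}q^{-\bn^2/4}\prod_is_i^{\bn\cdot E_i},
\]
of weight $|T|/2$, is $v$-admissible.

\begin{lem}\label{lem:tree}
If $\Psi$ is $v$-admissible of weight $w$, then $\iI_{v,k_0}\Psi$ is a Jacobi form of weight $w+1$. Its index is that of $\Psi|_{T_v}$ minus $(P/P_0)\xi_{v_0}^2$.
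\end{lem}

\begin{proof}
We use induction on $|T_v|$. The operator of one child preserves admissibility for the other children. So $\Psi_k$ is a Jacobi form of weight $w+1$. By (\ref{adj}), $1-c+\sum_uP_u=e_vP-P_0$, where $u$ runs over the children. Hence the index of $\Psi_k$ is that of $\Psi|_{T_v}$ plus $(P_0/P)\xi_v^2-2\xi_v\xi_{v_0}$.

The operator $\iI_{u,k}$ creates poles in $s_v$ only through $A^{P,P_u}_k(s_v)$, and $V^P_k$ has no zeros. So the poles of $\Psi_k$ are simple and lie at the points $s_v=q^{-j/2}$. The coefficient of $1/(1-s_vq^{j/2})$ is
\[
\varepsilon^P_k(j)\,q^{(e_vP-P_0)j^2/4P}\cdot q^{-e_vj^2/4}s_{v_0}^{-j}\,\Psi|_{T_v}.
\]
Thus Lemma~\ref{lem:cancel} applies with $\Psi_0=\Psi|_{T_v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} (ii)]
In (\ref{Sigma}), fix the $k_i$, $n_i$ and $s_i=\pm1$ on all odd and inert curves. Consider an inert curve with data $(P,k,s)$ and $c$ children, and let $T$ be the set of its descendants. Apart from the two points on odd curves, it and its descendants contribute $\Phi_T(1)$ if $k=0$, and $V^P_k(s)^{-c}(\prod_u\iI_{u,k})\Phi_T$ if $k>0$. Both are regular at $s=\pm1$, and have weight $|T|/2$ by Lemma~\ref{lem:tree}.

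At a point of an odd component, $W_p$ has weight $1/2$. So an odd exceptional curve contributes weight $1$, and a branch of $\Gamma$ contributes weight $1/2$. The odd components are the vertices of a tree whose edges are the inert curves. Hence the total weight is $(b+1)/2$.

The only factors with negative exponents are the $V^P_k$ and the $\Theta^{2P,2}_{P-k,1}$. The latter, like $\vartheta$, are Jacobi triple products and have no zeros. Therefore $\Sigma/(\eta^2\vartheta^b)$ is holomorphic on the upper half plane, of weight $-1/2$. All factors are $O(e^{C/\tau_2})$ as $\tau_2\to0$, uniformly for $|s_i|=1$. This gives meromorphy at the cusps.
\end{proof}

\subsection{Push-forward along a 2-form}\label{sub:omega}
By Laufer's duality \cite{Lau}, the dual of $H$ is the space of forms $\omega=f(x,y)\,dx\wedge dy/z$, modulo those which are regular on $Y$. The functional $\omega$ factors through $H^1(\oO_{\wt D})$ exactly when its poles are bounded by $\wt D$. It is then given on principal parts by the residue.

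Fix a non-zero $\omega$. A constructible function on $\CC$ is the sum of a constant and a finitely supported function. We call the latter its \emph{discrete part}. Since $\chi(\CC^*)=0$, the integral $\int_{\omega\ne0}\varphi$ is the sum of the values of the discrete part of $\omega_*\varphi$ at the non-zero points.

Consider one term of (\ref{key}). If the poles of $\omega$ are not bounded by $\wt D$, its push-forward is translation invariant and has no discrete part. Otherwise let $\bar J$ be the quotient of $J_D$ by $\ker\omega\subset H^1(\oO_{\wt D})$. It has identity component $\CC$. Let $\bar w_p$ be the push-forward of $w_p$ to $\bar J$. Up to the factor $q^{-\nsp^2/4}$, the term pushes forward to the restriction to $\CC-[N]$ of $\prod_p\bar w_p^{\,d\chi}$, the product being convolution on $\bar J$. The locally constant functions form an ideal for convolution, so taking discrete parts is multiplicative.

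Let $p\in E$ lie off the strict transform of $f=0$. In the notation of Lemma~\ref{lem:local}, the form $\omega$ is a unit times
\begin{equation}\label{normal}
\frac1{m}\,\frac{dx\wedge dy}{xy},\qquad m=x^ay^{a'}\zeta .
\end{equation}
This assigns a number $a_i\in P_i+\ZZ$ to each component of $E+\Gamma$. If $p$ is not a node, then $a'=-1$. The poles are bounded by $\wt D$ exactly when $k_i>a_i$ for all $i$, which we now assume.

\begin{lem}\label{lem:discrete}
Consider points off the strict transform of $f=0$.
\begin{enumerate}
\item[(i)] Let $p$ be a point of an odd curve, or a node of two even curves with $a,a'\ge0$, or a point of $E_i^\circ$ with $a_i>0$. Then the discrete part of $\bar w_p$ is supported on torsion points of $\bar J$. If $p\in E_i^\circ$, it is supported at $0$ and does not depend on $p$.
\item[(ii)] Let $a_i=0$. Suppose that the residue of $\omega$ on each component of $\nu^{-1}(E_i)$ is $dh$, for an affine coordinate $h$. If $E_i$ is split and $E_i^\circ=\{h\ne\infty\}$, the product over $E_i^\circ$ has discrete part $C^P_k$, supported at $0$. If $E_i$ is inert and $\nu^{-1}(E_i^\circ)=\{h\ne0,\infty\}$, the discrete part is $\theta(tq^{k/2})$, where $t$ is a $2$-torsion element of $\bar J$ written multiplicatively.
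\end{enumerate}
\end{lem}

\begin{proof}
(i) On each exceptional curve of $Y$, the double residues of $\omega$ at the nodes add up to zero. The curves form a tree, so all double residues vanish. In particular $(a,a')\ne(0,0)$. The vector fields $x^iy^j\,x\partial_x$ and $x^iy^j\,y\partial_y$ multiply the form (\ref{normal}) by $(i-a)x^iy^j$ and $(j-a')x^iy^j$. So we can remove the unit term by term, by a formal change of coordinates. The only obstruction, at $(i,j)=(a,a')$, is the double residue. Thus we may assume that $\omega$ equals (\ref{normal}).

A component of $\dD_p$ of finite order contains a torsion element fixed by the torus, and the torus scales $\omega$ non-trivially. So on the corresponding coset, $\bar w_p$ is constant away from the torsion point.

Components of infinite order occur only when $P,P'\in\ZZ$. Suppose that $\sigma_p=(u,u')$ has degree $d\ne0$ along $x=0$; the other axis is symmetric. Under our hypotheses, the vector field $\partial=x^ay^{a'}\,y\partial_y$ integrates to an action of $\mathbb G_a$ which preserves $D$, $\widehat\aA_p$ and $w_p$. The derivative of the class of $\sigma_p$ along this flow is the residue of $(\partial\log u-\partial\log u')\,\omega$. This is the constant term of $y\partial_y\log(u/u')$, which is $d$. Hence $\bar w_p$ is translation invariant on that coset.

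(ii) The pole along $E_i$ is simple. So for $p\in E_i^\circ$ the class of $\sigma_p$ depends only on its degree, and $\bar w_p=V^P_k([\wt p])$ for a point $\wt p$ over $p$. Differentiating the Abel map shows that $[\wt p]-[\wt p']=h(\wt p)-h(\wt p')$, up to a fixed sign. By (\ref{kron}), it suffices to treat a factor $(1-q^r[\wt p])^{-1}$. Its product over the affine line is the sum over $n$ of $q^{rn}$ times the push-forward of $1$ under the addition map $\operatorname{Sym}^n\CC\to\CC$. For $n>0$ this push-forward is constant, so the discrete part is $1$. This settles the split case. In the inert case we have $\iota^*h=-h$, so the point $h=0$ has a $2$-torsion class $t$. Removing that point multiplies the answer by $1-q^rt$.
\end{proof}

\begin{prop}\label{prop:unit}
If $p_g>0$ and $f$ is a unit, then $\int_{\omega\ne0}\varphi=0$.
\end{prop}

\begin{proof}
Let $B$ be the minimal embedded resolution of $g$, followed by the blow-up of the points where two odd components meet. The branches of $\Gamma$ have $a=-\frac12$. We claim that all $a_i\ge-\frac12$.

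Blow up a point where $\Gamma$ has multiplicity $r$. The new curve has $a$ equal to $r/2-2$, $a_i+r/2-1$ or $a_i+a_j+r/2$, according as the point lies on no, one or two exceptional curves. Since $g$ is not simple, it has multiplicity at least $4$, or it has multiplicity $3$ both at the origin and at a point of the first blow-up \cite[II.8]{BHPV}. So after one or two blow-ups the following holds: all $a_i\ge-\frac12$, and every singular point of $E+\Gamma$ lies on a curve with $a\ge0$.

This property persists during the embedded resolution. Indeed, a new curve has $a\ge0$ unless $r=1$ and the centre lies on a single exceptional curve, with $a_i=0$. In that case the new curve has $a=-\frac12$. The branch was tangent to $E_i$, so it still meets $E_i$. Finally, blowing up a node of two odd components gives $a\ge\frac12-\frac12$. This proves the claim.

Thus every even curve has $a_i\ge0$. If $a_i=0$, the residue of $\omega$ on a component of $\nu^{-1}(E_i)$ has no zeros, by the claim, and it has no residues. So it has a single double pole, and equals $dh$ for an affine coordinate $h$. It has a pole over each even neighbour of $E_i$. Hence $E_i$ is as in Lemma~\ref{lem:discrete}~(ii).

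By Lemma~\ref{lem:discrete}, the discrete part of $\prod_p\bar w_p^{\,d\chi}$ is supported on torsion points. All split curves lie in $D$. So if $\CC-[N]$ contains a torsion point, then $\nsp\cdot E_i=0$ for every split curve, and $\nsp=0$. Then $2N$ is a pull-back, so $[N]$ is torsion and $-[N]$ is the only torsion point of the coset. Therefore the discrete part of $\omega_*\varphi$ is supported at $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local} (iii) and Theorem~\ref{thm:main}}
We must show that $\int_{H\setminus0}\varphi=0$. This is trivial for $p_g=0$, and is Proposition~\ref{prop:unit} for $p_g=1$. If $R$ is weighted homogeneous, then $\CC^*$ acts linearly on $H$ and preserves $\varphi$. The fixed subspace is $H^1(\oO_C)$, where $C$ is the central curve \cite{Pin}. It vanishes because $C$ is rational, so the integral vanishes by localization.

For Theorem~\ref{thm:main}, stratify $\Hilb^m(S)$ by the lengths at the points $p_i$. The series of $S$ becomes the product of the local series $Z(R_i)$ and the series (\ref{got}) of the smooth locus, whose Euler characteristic is $\chi(S)-l$. Now apply Theorem~\ref{thm:local}. \qed

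\section{A double point of geometric genus two}\label{sec:example}
\subsection{The discrete part at a node}
We keep the notation of Subsection~\ref{sub:omega}.

\begin{lem}\label{lem:node}
At a node with $a,a'\ge0$, the discrete part of $\bar w_p$ is supported at $0$. Its value is a power of $q$ times $\Theta^{P-a,P'-a'}_{k-a,k'-a'}$.
\end{lem}

\begin{proof}
Assume that $\omega$ equals (\ref{normal}). On a component of $\dD_p$ of finite order, we must subtract the integral of $w_p$ over the fibre $\omega=1$ from the integral over $\omega=0$. We localize under the one-parameter subtorus $T$ which fixes $m$. Its fixed points are the $(u_0e^\psi,u')$, where $(u_0,u')$ is fixed by the whole torus and $\psi$ is a $T$-invariant series with $\iota\psi=-\psi$ and no constant term. Up to a scalar, $\omega$ is the coefficient of $m$ in $\psi$.

Two such series of the same order differ by a change of coordinates preserving the axes, so they give the same $w_p$. In the fibre $\omega=c$, the strata of constant order have Euler characteristic zero, except the stratum of $\psi=cm$, which is an affine space. Hence the discrete part is the integral over $(u_0,u')$ of
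\begin{equation}\label{diff}
w_p(u_0,u')-w_p((1+m)u_0,u').
\end{equation}

Both lattices in (\ref{diff}) have the form $F(u,u')=(Ou+x^lG)\cap(Ou'+y^{l'}G)$, for a ring $G$ and $T$-invariant elements $u,u'\in G$. There are three cases.
\begin{itemize}
\item If $u_0=u'=1$, take $G=O\oplus Om$ and $(l,l')=(k-a,k'-a')$.
\item If $P,P'\in\ZZ$ and $u_0=(c,1)$ with $c\ne1$, take $G=\wt O$ and $(l,l')=(k,k')$.
\item If $P\notin\ZZ$ and the degree is odd, multiply the lattices by $y^{a'}$. Then take $G=O\oplus Om$, $u_0=1$, $u'=m$ and $(l,l')=(k-a,k'+a')$.
\end{itemize}
Let $I\subset F(u,u')$ be a $T$-fixed submodule of finite colength. Each homogeneous element of $I$ is a monomial times a primitive $T$-invariant vector of $G$. The initial terms define monomial ideals $J'\subset J$ as in Lemma~\ref{lem:local}, and $J'G\subset I\subset JG$.

Suppose that the staircases of $J$ and $J'$ meet, first at $(i,j)$. Then $x^iy^jG\subset I\subset(x^i,y^j)G$. The modules $y^jG/x^iy^jG$ and $x^iG/x^iy^jG$ have no $T$-weight in common, so $I=(I\cap y^jG)+(I\cap x^iG)$. Multiplying the first summand by $1+m$ preserves $J$, $J'$ and stability under $z$. This gives a bijection with the submodules of $F((1+m)u,u')$ whose staircases meet. It preserves the contributions to $w_p$. Indeed, the colengths and $\delta_p$ change only in the first case, where they change by $-ll'$ and $ll'$.

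The staircases can be disjoint only if $u$ and $u'$ are proportional modulo $\mm G$. This leaves the lattice $F(1,1)$ of the first case. There $z=x^{P-a-1}y^{P'-a'-1}m$, and $1$ is not an eigenvector of $m$ on $G/\mm G$. So stability under $z$ implies $x^{P-a-1}y^{P'-a'-1}J\subset J'$, and the converse is clear. This condition is invariant under the whole torus, acting with $1$ and $m$ of weight zero. Its fixed points are counted by $X''$ in Lemma~\ref{lem:paths}, with parameters $(P-a,P'-a',l,l')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $\mathcal M_w$ be the span of the products $q^rF$, with $r\in\mathbb Q$ and $F$ a meromorphic modular form of weight $w$. We say that a series \emph{has weight $w$} if it is the quotient of an element of $\mathcal M_{w+w'}$ by an element of $\mathcal M_{w'}$, for some $w'$.

Non-zero series of distinct weights are linearly independent. Otherwise, clearing denominators gives a non-trivial relation $\sum q^rF_{r,w}=0$. Substitute $(a\tau+b)/(c\tau+d)$ for $\tau$, using a matrix with $c\ne0$ under which all $F_{r,w}$ are modular, and put $u=1/(c\tau+d)$. The lowest Fourier coefficients give a non-trivial combination of the functions $u^{-w}e^{-2\pi iru/c}$ which decays exponentially as $\tau\to i\infty$. This is impossible. It therefore suffices to write $Z(R)$ as a sum of two non-zero series of weights $-1/2$ and $-1$.

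\emph{Step 1: reduction to one form.} Let $g=x^4+xy^7+y^9$. Its minimal embedded resolution is the toric one, with chain $E_1,E_2,E_6,E_5,E_4,E_3$ and with $\Gamma$ meeting $E_6$. Blow up the point $\Gamma\cap E$ twice more, to obtain a chain $E_6,E_7,E_8,\Gamma$. For $\omega=y\,dx\wedge dy/z$ the data are
\[
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\\hline
m_i&4&8&9&18&27&36&37&38\\
a_i&-1&0&-\frac12&0&\frac12&1&\frac12&0
\end{array}
\]
The curves $E_1,E_2$ are split, with $(P_1,P_2)=(4,7)$ and $(e_1,e_2)=(2,5)$. The curves $E_4,E_6,E_8$ are inert, and $\nu^{-1}(E)$ is a tree of rational curves. The dual of $H$ has the basis $f=1,y$, so $p_g=2$.

For $\lL\ne0$, the points of $\mathbb P(H^*)$ which do not vanish at $\lL$ form an affine line. So $\int_{H\setminus0}\varphi$ is the integral of $\int_{\omega'\ne0}\varphi$ over $\omega'\in\mathbb P(H^*)$. By Proposition~\ref{prop:unit}, only $\omega'=\omega$ contributes. Let $M$ be the sum of all values of the discrete part of $\omega_*\varphi$, and let $M_0$ be its value at $0$. We obtain
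\begin{equation}\label{split}
Z(R)=(\overline Z-M)+M_0.
\end{equation}

\emph{Step 2: the support of the discrete part.} The form $\omega$ has no pole along $E_1$. So we may compute classes in the group $\bar J$ of $D-k_1E_1$, and impose the degree condition on $E_1$ separately. Let $p$ be the node $E_1^+\cap E_2^+$. The residue of $\omega$ on $E_2^+$ is $dh$, where $h$ is an affine coordinate with its pole on $\nu^{-1}(E_6)$. The curve $E_1^+$ has class $[p]$, and a divisor over $E_1$ has class $d[p]$, where $d$ is its degree on $E_2$.

By the proof of Lemma~\ref{lem:discrete}~(ii), the product over $E_2^\circ$ has discrete part $C^7_{k_2}/V^7_{k_2}([p])$. Lemma~\ref{lem:discrete} applies to all the remaining points off $E_1$. The total degree on $E_2$ must vanish. Hence a term of (\ref{key}) has its discrete part at the point of $\CC$ which is congruent to $n_2(5[p]+[E_2^+])$ modulo torsion.

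Now $(z-x^2)(z+x^2)=y^7(x+y^2)$. With a suitable choice of lifts, the divisor of $(z-x^2)/(z+x^2)$ is $G-\iota G$, where
\[
G=7\Gamma_1+\Gamma_2+4E_1^++E_2^+
\]
and $\Gamma_1,\Gamma_2$ are lifts of $y=0$ and $x+y^2=0$. The curve $\Gamma_1$ meets only $E_1^+$, while $\Gamma_2$ crosses $E_2^+$ at a point $p'\ne p$. Since $[\iota G]=-[G]$, the class $[G]=[p']+4[p]+[E_2^+]$ is torsion. So modulo torsion
\[
5[p]+[E_2^+]\equiv[p]-[p']=\pm(h(p)-h(p'))\ne0.
\]
Therefore $M_0$ is exactly the contribution of the terms with $n_2=0$.

\emph{Step 3: the weights.} The series $q^{-(\mu+1)/24}\eta^2\vartheta^bM$ is obtained from (\ref{Sigma}) by restricting to $k_i>a_i$ and replacing the local factors by their discrete parts. We check that, away from $E_1\cup E_2^\circ$, this replacement preserves weights.

At the nodes with $a,a'\ge0$ this is Lemma~\ref{lem:node}. On $E_3$ and at $E_8\cap\Gamma$, the residue vanishes on the identity component of $\dD_p$, so nothing changes. The curves $E_5^\circ,E_7^\circ$ contribute $1$. The curves $E_4^\circ,E_8^\circ$ contribute $\theta(\pm q^{k/2})$, which has weight $0$.

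The curve $E_6^\circ$ contributes $U^{-1}$, where $U$ is the discrete part at one of its points. To find the weight of $U$, blow up that point. The new curve $E_9$ is split with $a_9=0$, and only terms with $k_9>0$ and $n_9=0$ have a discrete part. By the second statement of Proposition~\ref{prop:blow}, each term of (\ref{key}) is multiplied by $\vartheta$. So for every state which contributes, Lemmas~\ref{lem:discrete} and~\ref{lem:node} give
\[
\vartheta\,U^{-1}=U^{-2}\sum_{k_9}q^{r(k_9)}\,\Theta^{P_6-1,P_9}_{k_6-1,k_9}\,C^{P_9}_{k_9}
\]
with rational exponents $r(k_9)$. Thus $U$ has weight $1$, like the factor $V^{P_6}_{k_6}$ which it replaces.

The contribution of $E_1\cup E_2^\circ$ is
\[
C^7_{k_2}\CT_{s_2}\Big(V^7_{k_2}(s_2)^{-1}\,\iI_{1,k_2}\Phi_T\Big),
\]
with $T=\{1,2\}$ for $M$ and $T=\{1\}$ for $M_0$. By Lemma~\ref{lem:tree}, the expression in brackets is a Jacobi form of weight $|T|/2$. It is holomorphic in $s_2$, since the poles of $A^{7,4}_{k_2}$ are those of $V^7_{k_2}$. The coefficient of $\xi_2^2$ in its index is $5-\frac37$ or $\frac12-\frac37$, which is positive in both cases. By the first part of the proof of Lemma~\ref{lem:cancel}, taking the constant term lowers the weight by $1/2$, with no correction.

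Together with the node $E_2\cap E_6$ and the factor $U^{-1}$, this gives weight $|T|/2$. The count in the proof of Theorem~\ref{thm:local}~(ii) now shows that $M$ has weight $-1/2$ and $M_0$ has weight $-1$. The series $\overline Z$ has weight $-1/2$ by Theorem~\ref{thm:local}.

\emph{Step 4: non-vanishing.} By Lemma~\ref{lem:Delta}, the constant term of $\varphi$ comes only from $D=D_0$, $\nsp=0$ and $\sigma=0$. The poles of $\omega$ are bounded by $\nu^*D_0$. So the constant term of $\omega_*\varphi$ is positive at $0$ and zero elsewhere, and $M_0\ne0$.

The series $\overline Z-M$ is the integral of $\varphi$ over a very general line $\omega=c$. By Proposition~\ref{prop:blow} and its proof, the least value of $\Delta$ on the lattices in $L$ is $0$. Hence $p_g-\ell(\lL)$ is the least value of $\Delta(F)-\Delta(\nu_*\lL)+\Delta(\nu_*\oO_Y)$. By the properness of relative Quot schemes, the loci $\{p_g-\ell\le r\}$ are closed in $H$. Let $r$ be the least value of $p_g-\ell$ on the line. The coefficient of $q^r$ in the integral is the Euler characteristic of a non-empty closed subset of $\CC$, which is positive. Thus $\overline Z-M\ne0$, and (\ref{split}) is the required decomposition. \qed

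\section{Appendix: Combinatorics of pairs of staircases}
The \emph{staircase} of a monomial module is the boundary of its region of exponents. We traverse it downwards and to the right. Fix integers $0<k<P$ and $P'>0$. For $h\in\ZZ$ and monomial ideals $I_1,I_2\subset O$ of finite colength, let $\pi_1$ and $\pi_2$ be the staircases of $I_1$ and $x^ky^hI_2$. We give the pair the weight
\[
q^{(P'k-Ph)^2/4PP'+\dim O/I_1+\dim O/I_2}.
\]
The path $\pi_2$ starts between $\pi_1$ and $\pi_1'=\pi_1+(P,P')$. Let $X(h)$ count the pairs in which $\pi_2$ meets $\pi_1$ first, $X'(h)$ those in which it meets $\pi_1'$ first, and $X''(h)$ those in which it meets neither. The last condition requires $0<h<P'$, and is then equivalent to
\[
x^{k-1}y^{h-1}I_2\subset I_1,\qquad x^{P-k-1}y^{P'-h-1}I_1\subset I_2.
\]
The formula for $X''$ below is due to Burge \cite{Bur}; see also \cite{GK}. We derive both formulas from the reflection principle.

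\begin{lem}\label{lem:paths}
For $l\ge0$ and $0<h<P'$, we have
\[
(q)_\infty^2X(-l)=\sum_{j>0}\varepsilon^P_k(j)\,q^{(P'j+Pl)^2/4PP'},\qquad (q)_\infty^2X''(h)=\Theta^{P,P'}_{k,h}.
\]
\end{lem}

\begin{proof}
For all $h$ we have
\[
X(h)+X'(h)+X''(h)=G(h),\qquad G(h)=q^{(P'k-Ph)^2/4PP'}(q)_\infty^{-2}.
\]
The function $P'i-Pj$ increases along every staircase and is invariant under translation by $(P,P')$. So exchanging the tails at the first meeting does not change the first meeting.

At a meeting with $\pi_1$, the exchange replaces $h$ by $-h$ and lowers the total colength by $kh$. The weight is preserved, so $X(h)=X(-h)$. The same argument for $\pi_1'$, with $(k-P,h-P')$ in place of $(k,h)$, gives $X'(h)=X'(2P'-h)$. Hence, for $l\ge0$,
\[
X(-l)=G(-l)-G(l+2P')+X(-l-2P').
\]
Iterating gives $X(-l)=\sum_{n\ge0}G(-l-2nP')-\sum_{n\ge1}G(l+2nP')$, which is the first formula. For $0<h<P'$ we have $X'(h)=G(2P'-h)-X(h-2P')$. Substituting this and $X(h)=X(-h)$ gives
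\[
X''(h)=\sum_{n\in\ZZ}\big(G(h+2nP')-G(-h+2nP')\big),
\]
which is the second formula.
\end{proof}

\begin{exam}\rm
For $g=xy$ one blow-up suffices. The exceptional curve is inert with $P=3$ and $\chi(E^\circ)=0$. Formula (\ref{Sigma}) becomes
\[
\Sigma(q)=\sum_{h=1}^5\big(\Theta^{3,6}_{1,h}\big)^2=1+2q^{1/4}+q-2q^{5/4}-2q^2+2q^{9/4}-2q^{13/4}+q^4+\cdots.
\]
Dividing by $\vartheta\,(q)_\infty^2$ gives $1+q+3q^2+5q^3+9q^4+\cdots$, in agreement with the series of $A_1$ in \cite{Tod1}.
\end{exam}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BGS]{BGS} L.~Bertsch, \'A.~Gyenge and B.~Szendr\H{o}i, \emph{Euler characteristics of affine ADE Nakajima quiver varieties via collapsing fibers}, arXiv:2310.14361.

\bibitem[Bur]{Bur} W.~H. Burge, \emph{Restricted partition pairs}, J. Combin. Theory Ser. A \textbf{63} (1993), 210--222.

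\bibitem[DMZ]{DMZ} A.~Dabholkar, S.~Murthy and D.~Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem[DS]{DS} R.~Dijkgraaf and P.~Su\l kowski, \emph{Instantons on ALE spaces and orbifold partitions}, J. High Energy Phys. (2008), no.~3, 013.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GK]{GK} I.~Gessel and C.~Krattenthaler, \emph{Cylindric partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 429--479.

\bibitem[G\"ot]{Got} L.~G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. \textbf{286} (1990), 193--207.

\bibitem[GNS1]{GNS1} \'A.~Gyenge, A.~N\'emethi and B.~Szendr\H{o}i, \emph{Euler characteristics of Hilbert schemes of points on surfaces with simple singularities}, arXiv:1512.06844.

\bibitem[GNS2]{GNS2} \'A.~Gyenge, A.~N\'emethi and B.~Szendr\H{o}i, \emph{Euler characteristics of Hilbert schemes of points on simple surface singularities}, arXiv:1512.06848.

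\bibitem[Lau]{Lau} H.~Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972), 597--608.

\bibitem[Mau]{Mau} D.~Maulik, \emph{Stable pairs and the HOMFLY polynomial}, Invent. Math. \textbf{204} (2016), 787--831.

\bibitem[NN]{NN} J.~Nagy and A.~N\'emethi, \emph{The Abel map for surface singularities I. Generalities and examples}, Math. Ann. \textbf{375} (2019), 1427--1487.

\bibitem[Nak]{Nak} H.~Nakajima, \emph{Euler numbers of Hilbert schemes of points on simple surface singularities and quantum dimensions of standard modules of quantum affine algebras}, arXiv:2001.03834.

\bibitem[NY]{NY} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, arXiv:0806.0463.

\bibitem[OS]{OS} A.~Oblomkov and V.~Shende, \emph{The Hilbert scheme of a plane curve singularity and the HOMFLY polynomial of its link}, Duke Math. J. \textbf{161} (2012), 1277--1303.

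\bibitem[Pin]{Pin} H.~Pinkham, \emph{Normal surface singularities with $\CC^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem[Tod1]{Tod1} Y.~Toda, \emph{S-duality for surfaces with $A_n$-type singularities}, Math. Ann. \textbf{363} (2015), 679--699.

\bibitem[Tod2]{Tod2} Y.~Toda, \emph{Flops and the S-duality conjecture}, arXiv:1311.7476.

\bibitem[Zag]{Zag} D.~Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. \textbf{104} (1991), 449--465.

\bibitem[Zwe]{Zwe} S.~Zwegers, \emph{Mock theta functions}, thesis, Utrecht, 2002, arXiv:0807.4834.

\end{thebibliography}
\end{document}
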